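\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}

\title{Lattice points in convex bodies with a plane of rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lattice point discrepancy of a smooth convex body in dimension $d\ge4$ is conjectured to be $O(R^{d-2+\epsilon})$. We prove this optimal bound for five-dimensional bodies invariant under the rotations of a single coordinate plane, assuming an explicit geometric condition which is open and dense. Without the condition we obtain the exponent $3+1/16$. For bodies with two orthogonal planes of rotation we prove the conjecture with no extra hypothesis in every dimension $d\ge4$. This settles it for the smooth convex Reinhardt domains of $\mathbb{C}^2$.
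\end{abstract}

\section{Introduction}

By a \emph{smooth convex body} we mean a compact convex set $\E\subset\R^d$ with interior points whose boundary is of class $C^\infty$ and has positive Gaussian curvature everywhere. Writing $|\E|$ for its volume, its lattice point discrepancy is
\[
 \mathcal{E}(R)=\#\big(\Z^d\cap R\E\big)-|\E|R^d,\qquad R\ge2,
\]
and the problem is to bound the exponent
\[
 \alpha_\E=\inf\big\{\alpha\,:\,\mathcal{E}(R)=O(R^\alpha)\big\}.
\]
For $d\ge4$ it is conjectured that $\alpha_\E\le d-2$. No smaller bound is possible in general, since equality holds for the unit ball. Hlawka \cite{hlawka} proved $\alpha_\E\le d-2+2/(d+1)$. After several improvements (see \cite{muller}), the best general bounds in print are those of Guo \cite{guo}, which give $\alpha_\E\le2+9/26$ for $d=4$ and $\alpha_\E\le3+48/179$ for $d=5$.

The conjecture has been verified for some bodies with a large group of symmetries. For ellipsoids it is due to Bentkus and G\"otze \cite{bentkusgotze} when $d\ge9$ and to G\"otze \cite{gotze} when $d\ge5$. For bodies of revolution around a coordinate axis and $d\ge5$ it follows by slicing, because the sections are balls of dimension at least four. Bodies of revolution were studied by Chamizo \cite{chamizo} and by Chamizo and Pastor \cite{chamizopastor}, who obtained $\alpha_\E\le11/8$ for $d=3$ under mild conditions on the generatrix.

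Here we only ask for invariance under the rotations of one coordinate plane. Thus we deal with smooth convex bodies of the form
\begin{equation}\label{body}
 \E=\big\{(x,z)\in\R^2\times\D\,:\,|x|^2\le f(z)\big\},
\end{equation}
where $\D\subset\R^{d-2}$ is the projection of $\E$. The sections are now discs, and slicing is not enough: even the conjectured bound in the circle problem would only give $\alpha_\E\le d-3/2$.

The function $f$ has a single critical point $z_0$. At any other $z\in\D$ there is exactly one direction along which the normal $\nabla f/|\nabla f|$ of the level surfaces is stationary. It is given by the unit vector $v=v(z)$ such that
\begin{equation}\label{defv}
 f''(z)v=\lambda\nabla f(z)\ \text{ for some }\lambda\in\R,\qquad v\cdot\nabla f(z)>0,
\end{equation}
where $f''$ is the Hessian matrix. If $v$ is constant on an open set, the level surfaces of $f$ are locally translates of each other. Our main result says that the conjecture holds in dimension five unless this happens infinitesimally at some point.

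\begin{theorem}\label{thm:one}
Let $\E\subset\R^5$ be a smooth convex body of the form \eqref{body}. If
\begin{equation}\label{N}
 \text{the differential of $v$ is non-zero at every point of $\D\setminus\{z_0\}$,}
\end{equation}
then $\alpha_\E\le3$. Without assuming \eqref{N} we have $\alpha_\E\le3+1/16$.
\end{theorem}

Differentiating \eqref{defv} one sees that $dv$ vanishes at $z$ if and only if $f'''(v,u,u')=\lambda f''(u,u')$ for all $u\perp\nabla f$ and all $u'\in\R^3$. This never occurs for an ellipsoid, nor near $z_0$, where $|\lambda|$ is large. Elsewhere it imposes five independent equations on the third derivatives at a point which has only three degrees of freedom. By Thom's transversality theorem, \eqref{N} therefore holds for an open and dense set of bodies \eqref{body}. This set contains the ball, so the exponent $3$ cannot be lowered. For the remaining bodies Theorem~\ref{thm:one} falls short of the conjecture, and we do not know how to remove the extra $1/16$.

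With a second plane of rotation no condition is needed, and the proof is much shorter and also covers dimension four.

\begin{theorem}\label{thm:two}
Let $d\ge4$ and let $\E\subset\R^2\times\R^2\times\R^{d-4}$ be a smooth convex body invariant under the rotations of each of the first two factors. Then $\alpha_\E\le d-2$.
\end{theorem}

The arithmetic of sums of two squares plays no role. Both bounds remain true if, keeping the same $f$, we replace $|x|$ in \eqref{body} by the Minkowski functional of any planar smooth convex body having the origin in its interior.

Let us outline the proof of Theorem~\ref{thm:one}. The discrepancy of the planar sections has essentially half a derivative in $L^2$, and this reduces the problem to the mean square of an exponential sum in three variables. To this sum we apply a Weyl step with shifts of length $R^{1/2}$. As in Heath-Brown's averaged differencing \cite{heathbrown}, the integration makes the step free of charge in one direction. The differenced phases can be very degenerate (for the ball they are linear), so stationary phase is not available. We use instead a first derivative test followed by a spacing estimate, a technique applied to degenerate sums in one variable in \cite{chamizopastor}. In our case the spacing problem asks how often $f''$ maps a lattice direction tangent to a level surface close to another lattice direction. We solve it with the geometry of numbers and C\'ordoba's $L^2$ argument for the Kakeya problem \cite{cordoba}, which is the only step that needs \eqref{N}.

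We write $e(t)=e^{2\pi it}$ and $\widehat G(\xi)=\int G(t)e(-t\xi)\,dt$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning, with constants that may depend on the body and on $\epsilon$. The number $\epsilon>0$ is arbitrarily small and need not be the same at each occurrence. We fix an even non-negative $\psi\in C_0^\infty\big((-1,1)\big)$ with integral $1$ and put $\psi_L(t)=L^{-1}\psi(t/L)$.

\section{The exponential sum}

We put $k=d-2$ and begin with the regularity of $f$. At a point of $\partial\E$ with $x\ne0$ the normal has a non-zero $x$-component, so $f$ is smooth inside $\D$. Near a point with $x=0$ the boundary is the graph of a function which is radial in $x$. By Whitney's theorem \cite{whitney} it is a smooth function of $|x|^2$ and the other variables, and its derivative with respect to $|x|^2$ is non-zero because of the curvature. Solving for $|x|^2$ we see that $f$ extends smoothly to a neighbourhood of $\D$, with $\nabla f\ne0$ on $\partial\D$ and $f<0$ outside $\D$. The vectors $(0,u)$ with $u\perp\nabla f$ are tangent to $\partial\E$, hence
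\begin{equation}\label{curv}
 u\cdot f''(z)u<0\qquad\text{whenever }u\ne0\text{ and }u\cdot\nabla f(z)=0.
\end{equation}
In particular $f''(z_0)$ is negative definite, and $v$ is well defined and smooth away from $z_0$.

Choose $w\in C_0^\infty(\R^k)$ with $0\le w\le1$ and $w=1$ on $\D$. We take its support so close to $\D$ that all these properties persist on it, including \eqref{N} when it is assumed. The sum to be studied and its mean square are
\[
 S(\xi)=\sum_{m\in\Z^k}w(m/R)\,e\big(\xi t(m)\big),\qquad
 I(Y)=\int_1^2|S(\beta/Y)|^2\,d\beta,
\]
where $t(m)=R^2f(m/R)$.

Let $\K\subset\R^2$ be a smooth convex body with the origin in its interior and Minkowski functional $\|\cdot\|$. For \eqref{body} it is the unit disc. With $t_+=\max(t,0)$ define
\[
 A(t)=\#\{x\in\Z^2:\|x\|^2\le t\},\qquad P(t)=A(t)-|\K|t_+ .
\]
Gauss' elementary argument gives $P(t)\ll1+t_+^{1/2}$. We measure the smoothness of a function $G\in L^2(\R)$ by
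\[
 \Delta_Y(G)=\frac1Y\iint_{|t-t'|\le Y}|G(t)-G(t')|^2\,dt\,dt'.
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
 \Delta_Y(G)=4\int|\widehat G(\xi)|^2\Big(1-\frac{\sin2\pi Y\xi}{2\pi Y\xi}\Big)d\xi
 \ \ge\int_{|\xi|\ge1/Y}|\widehat G(\xi)|^2\,d\xi .
\end{equation}
All we need about the planar sections is the following result, proved in \S\ref{s:planar}.

\begin{proposition}\label{pr:planar}
Let $W\in C_0^\infty(\R)$ and $P_0(t)=P(t)W(t/R^2)$. Then
\[
 \Delta_Y(P_0)\ll R^{2+\epsilon}Y\quad(1\le Y\ll R^2)
 \qquad\text{and}\qquad
 \int_0^TP(t)\,dt\ll T^{3/4}\quad(T>0).
\]
The first bound is uniform if the support and the $C^1$ norm of $W$ stay bounded.
\end{proposition}

It allows us to pass from the discrepancy to $I(Y)$.

\begin{proposition}\label{pr:red}
For $1\le Y_0\le R$ we have
\[
 \mathcal{E}(R)\ll R^{k+\epsilon}Y_0
 +R^{1+\epsilon}\sup_{Y_0\le Y\le R^2}\Big(1+\frac YR\Big)^{-3/2}I(Y)^{1/2}.
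\]
\end{proposition}

\begin{proof}
The number of lattice points in $R\E$ is $\sum_mw(m/R)A(t(m))$. Let $L=Y_0R^\epsilon$. As $A$ is non-decreasing, $A(t)$ lies between the two numbers
\[
 (A*\psi_L)(t\pm L)=|\K|t_++(P*\psi_L)(t\pm L)+O(L).
\]
On each line parallel to a coordinate axis, $w(m/R)t(m)_+$ is a continuous function whose derivative has total variation $O(R)$. Euler--Maclaurin summation, applied to one variable at a time, shows that the terms $|\K|t_+$ add up to $|\E|R^d+O(R^k)$. Taking $W=1$ on a large enough interval we can replace $P$ by $P_0$, and Fourier inversion gives
\begin{equation}\label{inv}
 \mathcal{E}(R)\ll R^kL+\int_0^\infty\big|\widehat{P_0}(\xi)\,\widehat\psi(L\xi)\,S(\xi)\big|\,d\xi .
\end{equation}

If $P_1(t)=\int_0^tP$, then $P_0(t)=\big(P_1(t)W(t/R^2)\big)'-R^{-2}P_1(t)W'(t/R^2)$, and here $P_1\ll R^{3/2}$ by Proposition~\ref{pr:planar}. Hence
\begin{equation}\label{low}
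 \int_0^{2/Y}|\widehat{P_0}|^2\ll R^5Y^{-2}\qquad(Y\le R^2).
\end{equation}
Using \eqref{low} for $Y\ge R$, and \eqref{planch} with Proposition~\ref{pr:planar} for $Y\le R$, we obtain
\begin{equation}\label{dyad}
 \int_{1/Y}^{2/Y}|\widehat{P_0}|^2\ll R^{2+\epsilon}Y(1+Y/R)^{-3}\qquad(1\le Y\le R^2).
\end{equation}

In \eqref{inv} the range $\xi>1/Y_0$ contributes $O(1)$, by the decay of $\widehat\psi$. The range $\xi<R^{-2}$ contributes $O(R^{k-1/2})$, by \eqref{low} and $S\ll R^k$. We cover the rest with $O(\log R)$ intervals $[1/Y,2/Y]$. On each of them the integral of $|S|^2$ is $I(Y)/Y$, and we conclude by Cauchy--Schwarz and \eqref{dyad}.
\end{proof}

Theorem~\ref{thm:one} follows from Proposition~\ref{pr:red} and Theorem~\ref{thm:I1} below, on choosing $Y_0=1$ if \eqref{N} holds and $Y_0=R^{1/16}$ otherwise. In the same way Theorem~\ref{thm:two} follows from Theorem~\ref{thm:I2} with $Y_0=1$.

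\begin{theorem}\label{thm:I1}
If $d=5$, then for $Y\ge1$
\[
 I(Y)\ll R^\epsilon\big(R^4+Y^3+R^{29/7}Y^{-2/7}\big),
\]
and the last term can be omitted under \eqref{N}.
\end{theorem}

\begin{theorem}\label{thm:I2}
If $\E$ is as in Theorem~\ref{thm:two}, then $w$ and the extension of $f$ can be chosen so that for $1\le Y\le R^2$
\[
 I(Y)\ll R^{2k-4+\epsilon}\big(R^2+Y^2\big).
\]
\end{theorem}

\section{The planar discrepancy}\label{s:planar}

In this section we prove Proposition~\ref{pr:planar} and Theorem~\ref{thm:I2}. Mean square bounds for increments of error terms go back to Jutila's work on the divisor problem \cite{jutila}; for convex curves see \cite{iosevichrudnev} and \cite{iss}. We give a full proof of the version we need. It iterates the duality between $\K$ and its polar body, in the manner of the spacing argument of Robert and Sargos \cite{robertsargos}.

Let $g$ be the support function of $\K$. It is the Minkowski functional of the polar body, which is again a smooth convex body and has support function $\|\cdot\|$. The Fourier transform of the indicator function of $\K$ satisfies (see \cite{herz})
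\begin{equation}\label{herz}
 \widehat{1_\K}(\nu)=|\nu|^{-3/2}\sum_\pm c_\pm\big(\nu/|\nu|\big)\,e\big(\mp g(\pm\nu)\big)+O\big(|\nu|^{-5/2}\big)
\end{equation}
for $\nu\in\R^2\setminus\{0\}$, with bounded functions $c_\pm$. Put $E(\rho)=\rho^{-1/2}P(\rho^2)$ and $E_\eta=E*\psi_\eta$. For $\rho\ge2$ and $0<\eta\le1$, Poisson summation and \eqref{herz} give
\begin{equation}\label{voronoi}
 E_\eta(\rho)=\Re\sum_{\nu\in\Z^2\setminus\{0\}}a_\nu\,\widehat\psi\big(\eta g(\nu)\big)\,e\big(\rho g(\nu)\big)+O(\rho^{-1}),
\end{equation}
where $a_\nu\ll|\nu|^{-3/2}$ depends neither on $\rho$ nor on $\eta$.

\begin{lemma}\label{lem:incr}
For $X$ large and $|s|\le X/8$ we have
\[
 \int_X^{2X}|E(\rho+s)-E(\rho)|^2\,d\rho\ll X^\epsilon\big(1+X|s|\big).
\]
\end{lemma}

\begin{proof}
Let $r(n)$ be the number of $x\in\Z^2$ with $n\le\|x\|^2<n+1$, and define $r^*(n)$ in the same way with $g$ in place of $\|\cdot\|$. Call $b\in(0,2]$ admissible if
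\[
 \sum_{n\le X^2}\big(r(n)^2+r^*(n)^2\big)\ll X^{2+b}\qquad(X\ge1).
\]
Trivially $b=2$ is admissible. We are going to show that if $b$ is admissible then so is $b/(1+b)$.

Let $J=[X/2,3X]$ and $M\gg1$. Majorizing the indicator function of $J$ by a Fej\'er kernel of width $\asymp X+M$, we find for $|c_\nu|\le1$
\[
 \int_J\Big|\sum_{M\le g(\nu)<2M}c_\nu e\big(\rho g(\nu)\big)\Big|^2d\rho\ll(X+M)M^{2+b},
\]
because only the pairs with $|g(\nu)-g(\nu')|\le1/M$ survive. Suppose $1/X\le\eta\le1$ and put $\sigma=|s|+\eta$. Splitting \eqref{voronoi} into dyadic blocks, the $L^2(J)$ norm of $E_\eta(\rho+s)-E_\eta(\rho)$ is
\[
 \ll X^{-1/2}+\sum_M\frac{\min(1,\sigma M)}{(1+\eta M)^2}(X+M)^{1/2}M^{(b-1)/2}.
\]
Since $X+M\le X(1+\eta M)$ and $M^{b/2}\le\eta^{-b/2}(1+\eta M)$, this yields
\begin{equation}\label{incr}
 \int_J|E_\eta(\rho+s)-E_\eta(\rho)|^2\,d\rho\ll X\big(|s|+\eta\big)\eta^{-b}.
\end{equation}

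For a large constant $C$ the function $F(\rho)=E(\rho)+CX^{1/2}\rho$ is non-decreasing on $[X/4,4X]$, and each lattice point $x$ produces a jump of size $\asymp X^{-1/2}$ at $\rho=\|x\|$. Let $D(\rho)=F(\rho+\eta)-F(\rho-\eta)$. By monotonicity
\[
 0\le D(\rho)\le E_\eta(\rho+2\eta)-E_\eta(\rho-2\eta)+4CX^{1/2}\eta,
\]
so \eqref{incr} implies
\begin{equation}\label{osc}
 \int_JD(\rho)^2\,d\rho\ll X^2\eta^2+X\eta^{1-b}.
\end{equation}
If $X^2\le n\le2X^2$, the values $\|x\|$ counted by $r(n)$ lie in an interval of length at most $\eta/2$. They all belong to $(\rho-\eta,\rho+\eta)$ for a set of $\rho\in J$ of measure at least $\eta$, and therefore
\[
 \sum_{X^2\le n\le2X^2}r(n)^2\ll\frac X\eta\int_JD(\rho)^2\,d\rho\ll X^3\eta+X^2\eta^{-b}.
\]
The choice $\eta=X^{-1/(1+b)}$ gives $O\big(X^{2+b/(1+b)}\big)$. The same argument applies to the polar body, and summing over dyadic ranges we see that $b/(1+b)$ is admissible.

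After finitely many iterations we may take $b=\epsilon$. As $\psi$ is even, $|E-E_\eta|=|F-F*\psi_\eta|\le D$ on $J$. The lemma now follows from \eqref{incr} and \eqref{osc} with $\eta=1/X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:planar}]
Let $C$ be a large constant. By Gauss' bound, the part of $\Delta_Y(P_0)$ with $t\le CY$ is $\ll Y^2\ll R^2Y$. We split the rest into ranges $X^2\le t\le4X^2$ with $CY\le X^2\ll R^2$, and put $t=\rho^2$, $t'=(\rho+s)^2$, so that $|s|\le Y/X\le X/8$. We have $P_0(t)=E(\rho)\cdot\rho^{1/2}W(\rho^2/R^2)$. Both factors are $O(X^{1/2})$ and the second one has derivative $O(X^{-1/2})$. Hence
\[
 |P_0(t)-P_0(t')|^2\ll X|E(\rho+s)-E(\rho)|^2+s^2 .
\]
Here $s^2\le Y$ and $dt\,dt'\asymp X^2d\rho\,ds$. By Lemma~\ref{lem:incr} each range contributes $O(X^{2+\epsilon}Y)$, which proves the first bound.

For the second, Poisson summation applied to $(T-\|x\|^2)_+$ gives
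\[
 \int_0^TP(t)\,dt=\sum_{\nu\ne0}\int_0^{\sqrt T}2\rho^3\,\widehat{1_\K}(\rho\nu)\,d\rho .
\]
Each term is $O(T^{3/4}|\nu|^{-5/2})$, by \eqref{herz} and one integration by parts. The absolute convergence also justifies the use of Poisson's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I2}]
Write $z=(y,z')\in\R^2\times\R^{k-2}$. After averaging over rotations, the extension of $f$ is radial in $y$, so $f=\varphi(|y|^2,z')$ with $\varphi$ smooth. We claim that $\partial_1\varphi<0$ for $z\in\D$. For $y=0$ this is \eqref{curv}. For $y\ne0$, strict convexity applied to the boundary points $(x,\pm y,z')$ gives $y\cdot\nabla_yf<0$, as required. We may thus take $w=W(|y|^2,z')$ with $W$ smooth and compactly supported in the region $\partial_1\varphi<0$. By a partition of unity we can assume that $W$ is supported in a box on which $-\partial_1\varphi\asymp1$.

Fix the last $k-2$ coordinates of $m$, drop them from the notation, and put $\tau(u)=R^2\varphi(u/R^2)$. Outside the box we extend $\tau$ linearly to a bi-Lipschitz map of $\R$. With $\K$ the unit disc, the sum over the first two coordinates is $\int W(u/R^2)e(\xi\tau(u))\,dA(u)$, which equals
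\begin{multline*}
 \pi\int_0^\infty W(u/R^2)e\big(\xi\tau(u)\big)du
 -R^{-2}\int P(u)W'(u/R^2)e\big(\xi\tau(u)\big)du\\
 -2\pi i\xi\int P_0(u)\tau'(u)e\big(\xi\tau(u)\big)du .
\end{multline*}
For $\xi\asymp1/Y$ the first term is $O(Y)$ by partial integration, and the second is $O(R)$ by Gauss' bound. The third has modulus $2\pi\xi|\widehat G(-\xi)|$, where $G=P_0\circ\tau^{-1}$. Since $\tau$ is bi-Lipschitz, $\Delta_Y(G)\ll\Delta_{CY}(P_0)\ll R^{2+\epsilon}Y$ for some constant $C\ge1$. By \eqref{planch} the mean square of the third term over $[1/Y,2/Y]$ is then $O(R^{2+\epsilon})$. It remains to add over the $O(R^{k-2})$ values of the fixed coordinates using Minkowski's inequality.
\end{proof}

\section{The averaged Weyl step}\label{s:weyl}

From now on $k=3$. We first treat a piece of $S$ which avoids the critical point. Until the final proof we assume that $w$ is real and supported in the interior of a closed ball $\Omega$ on which $\nabla f\ne0$ and \eqref{curv} holds, and \eqref{N} will mean $dv\ne0$ on $\Omega$. We allow $m$ to run over any translate of $\Z^3$, and we suppose that $R$ is large. All constants are uniform in the translate and under small $C^\infty$ perturbations of $f$.

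Fix a non-negative $\phi\in C_0^\infty\big((1/2,3)\big)$ with $\phi=1$ on $[1,2]$, and define for $u\in\Z^3$
\[
 T(u)=\sum_mw\Big(\frac{m+u}R\Big)w\Big(\frac mR\Big)
 \int\phi(\beta)\,e\Big(\beta\,\frac{t(m+u)-t(m)}Y\Big)d\beta .
\]
An ordinary Weyl step with shifts of length $H$ would produce the factor $(R/H)^3$. The integration in $\beta$ saves one power.

\begin{proposition}\label{pr:weyl}
For $1\le Y\ll R$ and $R^{1/3}\le H\le R^{1/2}$ we have
\[
 I(Y)\ll1+\frac{R^2}{H^2}\sum_{|u|\le2H}|T(u)| .
\]
\end{proposition}

\begin{proof}
For $c\in\R^3$ let $S_c(\beta)$ be the part of $S(\beta/Y)$ with $m\in c+[0,H]^3$. It vanishes unless $c\in R\Omega$, and $S(\beta/Y)=H^{-3}\int S_c(\beta)\,dc$. With the inner product of $L^2(\phi(\beta)d\beta)$,
\[
 I(Y)\le H^{-6}\iint|\langle S_c,S_{c'}\rangle|\,dc\,dc'.
\]
On each cube $t$ varies by $O(RH)$. If $|t(c)-t(c')|>CRH$ with $C$ large, then $\langle S_c,S_{c'}\rangle$ only involves values of $\widehat\phi$ at points of size $\gg RH/Y\gg R^{1/3}$, and such pairs contribute $O(1)$. Since $\nabla f\ne0$, for each $c$ the remaining $c'$ fill a set of volume $O(R^2H)$. Using $2|\langle S_c,S_{c'}\rangle|\le\langle S_c,S_c\rangle+\langle S_{c'},S_{c'}\rangle$ we get
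\[
 I(Y)\ll1+R^2H^{-5}\int\langle S_c,S_c\rangle\,dc .
\]
The last integral equals $\sum_uT(u)\prod_{i=1}^3(H-|u_i|)_+$.
\end{proof}

\section{The first derivative estimate}

We bound $T(u)$ with the following standard lemma, which makes no assumption of non-degeneracy.

\begin{lemma}\label{lem:osc}
Let $a\in C_0^\infty(\R^j)$, let $\Psi$ be real and smooth, and let $\Lambda\ge1$. For any positive integer $K$,
\[
 \int a(y)\,e\big(\Lambda\Psi(y)\big)\,dy\ll\int_{\operatorname{supp}a}\big(1+\Lambda^{1/2}|\nabla\Psi(y)|\big)^{-K}dy .
\]
The constant depends only on $j$, $K$ and on bounds for finitely many derivatives of $a$ and of $\Psi''$.
\end{lemma}

\begin{proof}
Use the variable $\Lambda^{1/2}y$. In it the phase $\Lambda\Psi$ has gradient $p=\Lambda^{1/2}\nabla\Psi(y)$, and all derivatives of $p$ of positive order are bounded. The operator $(1+|p|^2)^{-1}\big(1+(2\pi i)^{-1}p\cdot\nabla\big)$ fixes the exponential, and its coefficients and their derivatives are $O\big((1+|p|)^{-1}\big)$. Integrate by parts $K$ times with it.
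\end{proof}

The resulting bound involves the distribution of lattice directions. For $X\ge1$, $0<\eta\le1$ and $\omega$ in the unit sphere $S^2$ let
\[
 \M_X(\omega)=\#\Big\{n\in\Z^3\,:\,X\le|n|<2X,\ \Big|\frac n{|n|}-\omega\Big|\le\eta\Big\}.
\]
Consider the pairs $(z,\omega)\in\Omega\times S^2$ with $\omega\perp\nabla f(z)$. Let $\mu$ be the measure on them given by Lebesgue measure in $z$ and arc length in $\omega$, and put
\[
 \omega^*=\frac{f''(z)\omega}{|f''(z)\omega|}.
\]
By \eqref{curv} and compactness the denominator is $\asymp1$.

\begin{proposition}\label{pr:first}
Fix a small $\delta>0$. Let $1\le Y\ll R$ and $R^{3\delta}\le U\le2R^{1/2}$, and put $N=U/Y$ and $\eta=CR^\delta(RN)^{-1/2}$ with $C$ a large constant. Then
\[
 \sum_{U\le|u|<2U}|T(u)|\ll1+R^3\sum_X\int\M_U(\omega)\M_X(\omega^*)\,d\mu,
\]
where $X\ge1$ runs over the $O(1)$ powers of two with $X\asymp N$, if there are any.
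\end{proposition}

\begin{proof}
Let $\Lambda=RN\gg R^{3\delta}$ and $\eta_0=\eta/C$, so that $R^{-3/4}\ll\eta_0\ll R^{-\delta/2}$. In terms of the midpoint $z=(m+u/2)/R$ we have $\big(t(m+u)-t(m)\big)/Y=\Lambda G(z)$, where
\[
 G(z)=\frac1U\int_{-1/2}^{1/2}u\cdot\nabla f\Big(z+\frac{su}R\Big)ds .
\]
The derivatives of $G$ are bounded. As $U^2/R^2\ll1/R$, Taylor's formula gives
\begin{equation}\label{taylor}
 G(z)=\frac{u\cdot\nabla f(z)}U+O(R^{-1}),\qquad
 \nabla G(z)=\frac{f''(z)u}U+O(R^{-1}).
\end{equation}
By Poisson summation in $m$,
\[
 |T(u)|\le R^3\sum_{\nu\in\Z^3}\Big|\iint a(z,\beta)\,e\Big(\Lambda\Big(\beta G(z)-\frac{\nu\cdot z}N\Big)\Big)dz\,d\beta\Big|,
\]
where $a$ is supported in $\Omega\times[1/2,3]$ and has bounded derivatives. We apply Lemma~\ref{lem:osc} in the four variables $(z,\beta)$ and separate the set where
\begin{equation}\label{crit}
 |G(z)|\le\eta_0\qquad\text{and}\qquad|\beta\nabla G(z)-\nu/N|\le\eta_0 .
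\end{equation}
Since $\Lambda^{1/2}\eta_0=R^\delta$ and $\Lambda^{1/2}/N\ge1$, its complement contributes $O(R^{3-\delta(K-4)})$ after summing over $\nu$. For $K$ large this is $O(1)$ even after summing over $u$. It remains to bound the sum over $u$ and $\nu$ of the measure of the set \eqref{crit}.

Fix $u$, $\nu$ and $z$, and suppose that \eqref{crit} holds for some $\beta$. By \eqref{taylor} the vector $u/|u|$ is within $O(\eta_0)$ of a unit vector $\omega_0\perp\nabla f(z)$. Hence $|\nabla G(z)|\asymp1$. The second inequality in \eqref{crit} now shows that $|\nu|\asymp N$, that $\nu/|\nu|$ is within $O(\eta_0)$ of $\omega_0^*$, and that $\beta$ is confined to an interval of length $O(\eta_0)$. On the other hand, if $C$ is large, all $\omega\perp\nabla f(z)$ in an arc of length $\eta_0$ around $\omega_0$ satisfy
\[
 \Big|\frac u{|u|}-\omega\Big|\le\eta\qquad\text{and}\qquad\Big|\frac\nu{|\nu|}-\omega^*\Big|\le\eta .
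\]
So the measure of the set of $\beta$ is at most a constant times the length of the set of such $\omega$. Integrating in $z$ and summing over $u$ and $\nu$ completes the proof.
\end{proof}

\section{Spacing of the lattice directions}

We know nothing about the Diophantine properties of $f''$, so we shall separate the two factors in Proposition~\ref{pr:first} by H\"older's inequality. For this we need the moments of $\M_X$, whose mean value has order $X^3\eta^2$. Below $\|\cdot\|_p$ is the norm of $L^p(S^2)$.

\begin{lemma}\label{lem:dir}
Let $V=X^3\eta^2$.
\begin{enumerate}
\item[(i)] We have $\M_X\ll V+\M_X'$, where $\M_X'$ takes non-negative integer values,
\[
 \|\M_X'\|_2^2\ll V\qquad\text{and}\qquad\|\M_X'\|_3^3\ll(V+V^2)\log2X .
\]
\item[(ii)] If $X\eta\le1$ we have $\M_X\ll X^2\eta+\M_X''$, where $\M_X''$ takes non-negative integer values and $\int_\Gamma(\M_X'')^2\ll X^2\eta\log2X$ for every great circle $\Gamma$.
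\end{enumerate}
\end{lemma}

\begin{proof}
We use Blichfeldt's bound \cite{blichfeldt}: if a convex set in $\R^j$ contains the origin and $j$ linearly independent points of a lattice, then it contains at most a constant times its volume divided by the covolume many lattice points. The points counted by $\M_X(\omega)$ lie in a cylinder centred at the origin with axis $\omega$, length $4X$ and radius $2X\eta$. If there are any, we have three possibilities.

(a) They span $\R^3$. Then $\M_X(\omega)\ll V$.

(b) They span a plane with primitive normal vector $q\in\Z^3$. The lattice in this plane has covolume $|q|$ and the section of the cylinder has area $O(X^2\eta)$. Thus $\M_X(\omega)\ll X^2\eta/|q|$, and moreover $|\omega\cdot q|\le\eta|q|$.

(c) They are positive multiples of a primitive vector $n_0$. Then $\M_X(\omega)\le2X/|n_0|$, and $\omega$ is within $\eta$ of $n_0/|n_0|$.

Let $\M_X'$ equal $\M_X$ where $\M_X>CV$ and $0$ elsewhere, with $C\ge1$ so large that (a) is excluded. Adding over $q$ and $n_0$, for $j\ge1$ the area of the set $\{\M_X'\ge j\}$ is
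\[
 \ll\Big(\frac{X^2\eta}j\Big)^3\eta+\Big(\frac Xj\Big)^3\eta^2=\frac{V^2+V}{j^3}.
\]
The non-zero values of $\M_X'$ lie between $\max(1,V)$ and $O(X^3)$, and (i) follows by summing over dyadic $j$.

For (ii) let $\M_X''$ equal $\M_X$ in case (c) and $0$ otherwise. In cases (a) and (b) we have $\M_X\ll X^2\eta$, because $X\eta\le1$. If $\omega\in\Gamma$ and $\M_X''(\omega)\ge j$, then $|n_0|\le2X/j$ and $n_0$ is at distance at most $2$ from the plane of $\Gamma$. There are $O(X^2/j^2)$ such vectors, and each accounts for an arc of length $O(\eta)$. Again we conclude by summing over dyadic $j$.
\end{proof}

Next we see how $\omega$ and $\omega^*$ are distributed under $\mu$. Let $\Gamma_z$ be the great circle orthogonal to $v(z)$, and let $\widetilde\M_X$ be defined as $\M_X$ with $2\eta$ in place of $\eta$.

\begin{lemma}\label{lem:push}
For every Borel function $F\ge0$ on $S^2$,
\begin{equation}\label{push}
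 \int F(\omega)\,d\mu\ll\int_{S^2}F,\qquad
 \int F(\omega^*)\,d\mu\ll\int_\Omega\Big(\int_{\Gamma_z}F\Big)dz .
\end{equation}
If \eqref{N} holds and $\eta\le1/2$, then also for $p\ge1$
\begin{equation}\label{kakeya}
 \int\M_X(\omega^*)^p\,d\mu\ll\big(\log(1/\eta)\big)^{1/2}\,\|\widetilde\M_X\|_{2p}^p .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{curv} the map $\nabla f/|\nabla f|$ from $\Omega$ to $S^2$ is a submersion, so it sends Lebesgue measure to a measure of bounded density. Arc length on a great circle, averaged over all poles, is a multiple of area. This proves the first bound in \eqref{push}. By \eqref{defv} and \eqref{curv}, the symmetric matrix $f''(z)$ maps the plane orthogonal to $\nabla f(z)$ onto the plane orthogonal to $v(z)$, with bounded inverse. Hence $\omega\mapsto\omega^*$ is a bi-Lipschitz map onto $\Gamma_z$, which proves the second.

Let $B_z\subset S^2$ be the $\eta$-neighbourhood of $\Gamma_z$. If $|\omega-\omega'|\le\eta$ then $\M_X(\omega)\le\widetilde\M_X(\omega')$. Therefore $\int_{\Gamma_z}\M_X^p\ll\eta^{-1}\int_{B_z}\widetilde\M_X^p$, and
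\[
 \int\M_X(\omega^*)^p\,d\mu\ll\int_{S^2}\widetilde\M_X^p\,\sigma\le\|\widetilde\M_X\|_{2p}^p\|\sigma\|_2,
 \qquad\text{where}\quad\sigma=\frac1\eta\int_\Omega1_{B_z}\,dz .
\]
The set $B_z\cap B_{z'}$ has area $\ll\eta^2/(\eta+\gamma)$, with $\gamma=\min_\pm|v(z)\pm v(z')|$. Under \eqref{N}, near each point of $\Omega$ some partial derivative of some component of $v$ is bounded away from zero. So for each $z$ the set of $z'$ with $\gamma\le s$ has volume $O(s)$, and
\[
 \|\sigma\|_2^2\ll\iint\frac{dz\,dz'}{\eta+\gamma}\ll\log(1/\eta).\qedhere
\]
\end{proof}

We can now show that all the shifts together contribute hardly more than $T(0)$.

\begin{proposition}\label{pr:T}
Let $1\le Y\ll R$. Put $H=R^{1/2}$ if \eqref{N} holds, and $H=\min\{R^{1/2},R^{3/7}Y^{1/7}\}$ otherwise. Then
\[
 \sum_{|u|\le2H}|T(u)|\ll R^{3+\epsilon}.
\]
\end{proposition}

\begin{proof}
The terms with $|u|<R^{3\delta}$ contribute $O(R^{3+9\delta})$ trivially. By Proposition~\ref{pr:first}, and since $\delta$ is arbitrarily small, it is enough to prove
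\[
 \mathcal{J}=\int\M_U(\omega)\M_X(\omega^*)\,d\mu\lesssim1
\]
for $R^{3\delta}\le U\le2H$ and $X\asymp U/Y$, where $\lesssim$ hides a factor $R^{O(\delta)}$. Recall that $\eta^2\asymp R^{2\delta}Y/(RU)$.

Assume \eqref{N}. As $U\le2R^{1/2}$ we have
\[
 U^3\eta^2\lesssim Y\qquad\text{and}\qquad X^3\eta^2\lesssim Y^{-2}.
\]
Lemma~\ref{lem:dir}(i) then gives
\[
 \M_U\lesssim Y+\M_U',\quad\|\M_U'\|_3\lesssim Y^{2/3},\quad
 \|\widetilde\M_X\|_2\lesssim Y^{-1},\quad\|\widetilde\M_X\|_3\lesssim Y^{-2/3}.
\]
By H\"older's inequality, the first bound in \eqref{push}, and \eqref{kakeya} with $p=1$ and $p=3/2$,
\begin{align*}
 \mathcal{J}&\lesssim Y\int\M_X(\omega^*)\,d\mu
 +\Big(\int\M_U'(\omega)^3d\mu\Big)^{1/3}\Big(\int\M_X(\omega^*)^{3/2}d\mu\Big)^{2/3}\\
 &\lesssim Y\|\widetilde\M_X\|_2+\|\M_U'\|_3\|\widetilde\M_X\|_3\lesssim1 .
\end{align*}

In the general case we note that $X\eta\ll R^{\delta-1/4}$, and use both parts of Lemma~\ref{lem:dir} to write
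\[
 \M_U(\omega)\M_X(\omega^*)\ll\big(U^3\eta^2+\M_U'(\omega)\big)\big(X^2\eta+\M_X''(\omega^*)\big).
\]
By \eqref{push} the second moments of $\M_U'(\omega)$ and $\M_X''(\omega^*)$ with respect to $\mu$ are $\lesssim U^3\eta^2$ and $\lesssim X^2\eta$ respectively. The same bounds hold for the first moments, as these functions take integer values. Expanding the product and applying Cauchy--Schwarz to its last term,
\[
 \mathcal{J}\lesssim Z+Z^{1/2},\qquad\text{where}\quad Z=U^3X^2\eta^3\lesssim U^{7/2}R^{-3/2}Y^{-1/2}.
\]
Our choice of $H$ ensures $Z\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I1}]
We begin in the local setting of \S\ref{s:weyl}. Let $C$ be a large constant. For $Y\le CR$, Propositions~\ref{pr:weyl} and \ref{pr:T} give $I(Y)\ll R^{5+\epsilon}H^{-2}$, which is the required bound. For $CR<Y\le R^2$, Poisson summation expresses $S(\beta/Y)$ in terms of integrals as in Lemma~\ref{lem:osc}, with $\Lambda=R^2/Y$ and $\Psi(z)=\beta f(z)-(Y/R)\,\nu\cdot z$. Here $|\nabla\Psi|\gg1+|\nu|$, so taking $K=4$ we get $S(\beta/Y)\ll R^3\Lambda^{-2}\le Y^{3/2}$. For $Y>R^2$ this bound is trivial. Thus the theorem holds in the local setting and, by a partition of unity, whenever the support of $w$ avoids $z_0$.

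Finally we split the original weight smoothly and dyadically around $z_0$. One piece is a fixed function supported away from $z_0$, and it has just been treated. Another is supported in $|z-z_0|\ll R^{-1/3}$ and contributes $O(R^2)$ to $S$. The rest are $O(\log R)$ functions $w_1\big((z-z_0)/s\big)$ with $R^{-1/3}\le s\le s_0$, where $w_1$ is a fixed function supported in an annulus and $s_0$ is a small constant. For these put
\[
 f_s(y)=s^{-2}\big(f(z_0+sy)-f(z_0)\big),
\]
so that
\[
 t(m)=R^2f(z_0)+(sR)^2f_s\Big(\frac{m-Rz_0}{sR}\Big).
\]
As $s\to0$, the function $f_s$ converges in $C^\infty$ to a negative definite quadratic form. For this form $v(y)=-y/|y|$, so it satisfies all the local hypotheses on the annulus, including \eqref{N}. The local result therefore applies uniformly to $f_s$, with $sR$ in place of $R$ and the translate $\Z^3-Rz_0$ in place of $\Z^3$. The bound in the theorem increases with $R$, and Minkowski's inequality finishes the proof.
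\end{proof}

\end{document}
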